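# Parallel k-means++ and Adaptive Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

The k-means++ algorithm selects $k$ centers from $n$ points. Each center is drawn with probability proportional to its squared distance from the earlier ones. Since every draw changes the distribution of the next, the algorithm has been regarded as inherently sequential. Its existing parallel versions either change the output distribution or still select the centers one after another.

We sample from the exact k-means++ distribution in $O(nk)$ work and $O(\log^4 n)$ span with high probability, on every input with polynomial aspect ratio. This needs no bound on the dimension and no triangle inequality. For metrics with a constant expansion rate, we obtain the same work and $O(\log^5 n)$ span for any aspect ratio. Our approach places artificial barriers in a stream of random proposals, so that the remaining dependences form a shallow forest.

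The same algorithm parallelizes randomly pivoted Cholesky, the counterpart of k-means++ for low-rank approximation, again without changing its distribution.

## 1 Introduction

Adaptive sampling is a basic tool in clustering and matrix approximation. It builds a solution by repeatedly drawing an item with probability proportional to how poorly the item is currently represented. Its best-known instance is k-means++ [2], the standard initialization for k-means clustering, which takes $O(nk)$ distance evaluations and gives an $O(\log k)$-approximation in expectation.

The obstacle to running k-means++ in parallel is its chain of $k$ dependent draws. Bahmani et al. [4] identified this as its main drawback and introduced k-means∥. That algorithm collects candidates in a few passes over the data and then reclusters them, so its output has a different distribution. Makarychev, Reddy and Shan [20] later recovered the exact distribution in few passes. However, they settle the candidates of each pass one at a time, and the span remains linear in $k$ (see Tab. 1).

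| Algorithm | Distribution | Passes | Span |
|---|---|---|---|
| k-means++ [2] | exact | $k$ | $O(k\log n)$ |
| k-means∥ [4] | different | $O(\log n)$ | $\Omega(k)$, when reclustering by k-means++ |
| Exponential race [20] | exact | $O(\log n)$ expected | $\Omega(k)$ |
| **This paper** | exact | $O(\log n)$ *whp* | $O(\log^4 n)$ *whp* |

*Table 1: Seeding algorithms on inputs with polynomial aspect ratio. Our algorithm has $O(nk)$ work in the worst case.*

This leaves the question of whether k-means++ itself is inherently sequential. To our knowledge, no polynomial-work sampler with span sublinear in $k$ was known. We show that polylogarithmic span is possible with no asymptotic increase in work.

There are two difficulties. The first is to decide how many candidates to draw in a pass. Too few lead to many passes, and too many waste work. In Sec. 4 we show that it suffices to draw five times as many as the previous pass accepted.

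The second is that one center can influence all later draws. Consider many points at mutual distance 2 and a hub at distance 1 from all of them. The hub is unlikely to be selected early, and selecting it divides every remaining weight by four. Methods for parallelizing Markov chains that bound the influence of each update [19] therefore do not apply directly.

Our approach instead resembles the parallel construction of metric skip lists by Ding, Garg, Gu and Sun [12]. They cut a random order with artificial synchronization barriers and assign each waiting item a single *control point*. They then show that the resulting forest has logarithmic height.

The centers of k-means++ are not in uniformly random order, but the proposals of a rejection sampler for them are. We place barriers among these proposals. A proposal may still affect many others. However, one that survives a barrier is unlikely to be *affected by* many others, and this bounds the height of the control forest. The last step adapts the degree-reduction argument of Blelloch, Fineman and Shun [6] to a directed relation.

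Our results cover *$D$-sampling*, in which any nonnegative function $D$ with $D(x,x)=0$ replaces the squared distance. Let $\Delta$ be the ratio between the largest initial cost and the smallest positive cost of fewer than $k$ centers. For k-means++ with aspect ratio $\Phi$, we have $\Delta\le n\Phi^2$.

**Theorem 1.1.** *The sequence of $k$ centers chosen by $D$-sampling can be sampled exactly in $O(nk)$ work and $O(\log(n\Delta)\log n\log^2 k)$ span whp.*

In a metric space, we can replace $\Delta$ by a local parameter. Let $\Lambda$ be the maximum, over points $y$, of the number of distinct values of $\lfloor\log_n d(x,y)\rfloor$ with $d(x,y)>0$.

**Theorem 1.2.** *If $D=d^p$ for a metric $d$ and $p\ge1$, the sequence can be sampled exactly in $O(nk)$ work and $O(p\Lambda\log^2 n\log^2 k)$ span whp. A constant expansion rate implies $\Lambda=O(\log n)$, for any aspect ratio.*

In Sec. 6 we apply the same algorithm to randomly pivoted Cholesky. Appendix A shows that $\Lambda$ cannot be dropped from Thm. 1.2, because sampling is P-hard for unrestricted metrics when $p=\Theta(\log n)$. We do not resolve the case in which $p=2$ and both $\Lambda$ and $\log\Delta$ are superpolylogarithmic. That case does not arise for integer coordinates with polylogarithmically many bits in polynomially many dimensions.

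## 2 Preliminaries

A bound holds **with high probability (whp)** if, for every constant $c$, it holds with probability at least $1-n^{-c}$. The hidden constant may depend on $c$. We assume $n\ge8$ and $2\le k\le n$.

***Computational Model.*** We use fork-join parallelism with binary forking. The *work* is the number of operations, and the *span* is the length of the longest chain of dependent operations. Prefix sums, minima and filters take linear work and logarithmic span.

Arithmetic, evaluating $D$, and drawing a uniform or exponential variable have unit cost. For explicit vectors, the work is multiplied by the dimension, as it is sequentially. If $D$ is integer-valued, Thm. 1.1 needs only integer arithmetic and uniform random integers.

***Aspect Ratio and Expansion Rate.*** Input points may coincide. The aspect ratio $\Phi$ is the largest distance divided by the smallest nonzero distance, so $\Lambda\le2+\log_n\Phi$. Let $B(x,r)$ be the set of input points within distance $r$ of $x$. The input has *expansion rate* $\eta$ if $|B(x,2r)|\le\eta|B(x,r)|$ for all input points $x$ and all $r>0$. This is the definition in [5]. Unlike that of [12, 18], it makes no exception for small balls.

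***Notation.*** Tab. 2 lists the main symbols.

| Symbol | Meaning |
|---|---|
| $X$, $C$ | the $n$ input items, and the items selected so far |
| $w(x\mid C)$, $W(C)$ | the weight of $x$, and the total weight |
| $(x_j,u_j)$ | the $j$-th proposal of a batch: an item and a threshold |
| $b$, $a$ | the numbers of proposals drawn and accepted in a batch |
| $C^j$ | the selected set after $j$ proposals of the batch |

*Table 2: Notation.*

## 3 Adaptive Sampling

This section reviews the sequential process and its standard simulation by rejection sampling.

### 3.1 The Sequential Process

Let $w(x\mid C)\ge0$ be non-increasing as $C$ grows, with $w(x\mid C)=0$ for $x\in C$. Write $W(C)=\sum_x w(x\mid C)$. *Adaptive sampling* starts from a set $C_0$ and repeatedly adds an item $x$ with probability $w(x\mid C)/W(C)$. It stops when $|C|=k$ or $W(C)=0$.

In $D$-sampling, $C_0$ is one uniformly random point and
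$$w(x\mid C)=\min_{c\in C}D(x,c).$$
The choice $D=d^2$ gives k-means++. In general, $\Delta$ denotes the maximum of $W(C_0)/W(C)$ over possible initial sets $C_0$ and sets $C\supseteq C_0$ with $|C|<k$ and $W(C)>0$.

### 3.2 Proposals

Fix $C$ and let $W=W(C)>0$. A *proposal from $C$* is a pair $(x,u)$. The item $x$ is drawn with probability $w(x\mid C)/W$, and the threshold $u$ is uniform in $[0,w(x\mid C))$. For integer weights, $u$ may be a uniform integer in this range.

The proposal is *live* for a set $K\supseteq C$ if $u<w(x\mid K)$. Since weights do not increase, every item $y$ satisfies
$$\Pr[\,x=y\text{ and }(x,u)\text{ is live for }K\,]=\frac{w(y\mid K)}{W}.\tag{1}$$

A *batch* is a sequence of $b$ independent proposals from $C$. Set $C^0=C$. Proposal $j$ is *accepted* if it is live for $C^{j-1}$, in which case $C^j=C^{j-1}\cup\{x_j\}$. Otherwise $C^j=C^{j-1}$. The first proposal is always accepted. To *resolve* a batch is to find its accepted proposals.

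## 4 A Batched Sequential Algorithm

We first choose the batch sizes. In this section, a batch may be resolved by any method.

```
Algorithm 1: Sample(X, C, k)
  b ← 5
  while |C| < k and W(C) > 0:
      draw a batch of b proposals from C and resolve it
      append the accepted items to C, in order
      b ← 5a, where a is the number accepted
  return the first k items of C (all of C if it has fewer)
```

**Theorem 4.1.** *Alg. 1 has the output distribution of adaptive sampling. It draws at most $5k$ proposals in at most $k$ batches. The probability that it runs more than $i$ batches is at most $k\Delta2^{-i}$.*

The proof uses the ratio $W/b$ as a potential. If few proposals are accepted, the weight has probably dropped. If many are accepted, the next batch is larger.

**Lemma 4.2.** *Suppose a batch of size $b$ starts with total weight $W$, accepts $a$ proposals, and ends with total weight $W'$. Then*
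$$\mathbb E\left[\frac{W'}{5a}\right]\le\frac{W}{2b}.$$

*Proof.* By (1), given the earlier proposals, proposal $j$ is accepted with probability $q_j=W(C^{j-1})/W$. Let $M=\sum_jq_j$. Each $q_j$ is at least $W'/W$, so $M\ge bW'/W$.

Let $\beta=1-1/e$, and let $I_j$ indicate that $j$ is accepted. Given the earlier proposals, $e^{-I_j}$ has expectation $1-\beta q_j\le e^{-\beta q_j}$. Hence $Z=\beta M-a$ satisfies $\mathbb E[e^Z]\le1$. Since $a\ge1$,
$$\beta M/a-1=Z/a\le\max(Z,0)\le e^{Z-1}.$$
Thus $\mathbb E[M/a]\le(1+1/e)/\beta<5/2$. The lemma follows from $W'\le WM/b$. ∎

*Proof of Thm. 4.1.* Let $K$ be the current selected set. By (1), given the entire past and given that the next proposal is accepted, its item is $y$ with probability $w(y\mid K)/W(K)$. The accepted items therefore follow the sequential process.

Every batch accepts an item, and all batches but the last accept at most $k-1$ items in total. So there are at most $k$ batches and at most $5+5(k-1)$ proposals.

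Condition on $C_0$. Let $\psi_i$ be the value of $W/b$ at the start of batch $i+1$, or zero if that batch is not run. Lemma 4.2 gives $\mathbb E[\psi_i]\le2^{-i}W(C_0)/5$. If the batch is run, then $\psi_i\ge W(C_0)/(5k\Delta)$. Markov's inequality completes the proof. ∎

## 5 Parallel k-means++

Resolving each batch by a sequential scan would still give span linear in $k$. Sec. 5.1 gives a parallel procedure, Sec. 5.2 bounds its number of rounds, and Sec. 5.3 makes it work-efficient. Sec. 5.4 then handles large aspect ratios.

### 5.1 Overview of the Parallel Algorithm

We place barriers after proposals $1,2,4,\dots$ of a batch. The proposals between two consecutive barriers form a *segment*.

Within a segment, we maintain a set $A$ of accepted indices and a set $U$ of undecided ones. We write $A_{<j}=\{x_i:i\in A,\ i<j\}$, and define $U_{<j}$ likewise. A proposal is decided once its outcome no longer depends on the undecided proposals before it.

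```
Algorithm 2: Resolve(C, proposals 1..b)
  accept proposal 1
  for s = 1, 2, 4, ... while s < b:                  // barrier
      K ← C^s;  A ← ∅
      U ← { j : s < j ≤ min(2s, b), proposal j is live for K }
      while U ≠ ∅:                                   // one round
          in parallel for j in U, reading A and U as of the round's start:
              if u_j < w(x_j | K ∪ A_<j ∪ U_<j):  move j from U to A
              else if u_j ≥ w(x_j | K ∪ A_<j):    remove j from U
      accept A and reject the rest of the segment
```

**Lemma 5.1.** *Alg. 2 resolves the batch correctly, and every round decides at least one proposal.*

*Proof.* We maintain the invariant that the truly accepted indices of the segment include $A$ and lie in $A\cup U$. It holds initially, and it implies
$$K\cup A_{<j}\ \subseteq\ C^{j-1}\ \subseteq\ K\cup A_{<j}\cup U_{<j}.$$
By monotonicity of the weights, both tests make correct decisions, so the invariant is preserved. For the smallest $j\in U$, the set $U_{<j}$ is empty and one of the tests succeeds. ∎

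### 5.2 Analysis of the Control Forest

We now specialize to $D$-sampling. Proposal $i$ *blocks* proposal $j$ if $i<j$ and $D(x_j,x_i)\le u_j$. An index in $U$ is accepted when it has no blocker in $A\cup U$, and it is rejected when it has a blocker in $A$.

Suppose $j$ is decided in round $h\ge2$. Then one of its blockers was decided in round $h-1$, since otherwise $j$ would have been decided earlier. We say that the first such blocker **controls** $j$. These links form the **control forest** of the segment. If the segment takes $h$ rounds, the forest contains a chain of $h$ proposals, each controlled by the next.

**Lemma 5.2.** *For every integer $L\ge1$, the segment after barrier $s$ takes at most $8L$ rounds with probability at least $1-2se^{-L}$.*

*Proof.* Let $W$ be the total weight at the start of the batch. For a pair $z=(x,u)$ and a set $K\supseteq C$, define
$$\mu_K(z)=\frac1W\sum_{y:\,D(x,y)\le u}w(y\mid K).$$
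By (1), this is the probability that a fresh proposal is live for $K$ and would block $z$. It does not increase as $K$ grows. Set $\gamma=L/s$, and call $z$ *light* if $\mu_{C^s}(z)\le\gamma$.

*Proposals that survive the barrier are light.* Fix $z$. Let $E_i$ be the event that $z$ is live for $C^i$ and $\mu_{C^i}(z)>\gamma$. By monotonicity, $E_i\subseteq E_{i-1}$.

Condition on any outcome of the first $i-1$ proposals for which $E_{i-1}$ holds. With probability greater than $\gamma$, proposal $i$ is accepted and satisfies $D(x,x_i)\le u$. In that case $z$ is no longer live. Therefore $\Pr[E_s]\le e^{-\gamma s}=e^{-L}$.

The segment has at most $s$ proposals, and they are independent of the first $s$. So with probability at least $1-se^{-L}$, all of its proposals that are live for $C^s$ are light.

*Light proposals do not form long chains.* Condition on the first $s$ proposals, and fix indices $j_0>j_1>\dots>j_h$ in the segment. Consider the event that all these proposals are light and live for $C^s$, and that $j_i$ blocks $j_{i-1}$ for every $i\ge1$.

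Reveal the proposals in the order $j_0,j_1,\dots,j_h$. If $j_{i-1}$ is light, then $j_i$ is live and blocks it with probability at most $\gamma$. The event thus has probability at most $\gamma^h$. There are at most $s^{h+1}/h!$ choices of indices. For $h=8L$, such a chain exists with probability at most
$$sL^h/h!\le s(e/8)^{8L}\le se^{-L}.$$

If every live proposal is light and no such chain exists, the segment takes at most $8L$ rounds. ∎

### 5.3 The Work-Efficient Implementation

*Proof of Thm. 1.1.* Run Alg. 1, resolving each batch by Alg. 2. The distribution is exact by Thm. 4.1 and Lemma 5.1.

We store the current weight of every point. Drawing a batch takes a prefix sum and $b$ binary searches. Updating the weights takes $O(na)$ work. Both steps have $O(\log n)$ span. By Thm. 4.1, their total work is $O(nk)$.

To resolve a batch, first evaluate $D$ on all pairs of its proposals. These values determine the blocking relation and the initial set $U$ of each segment. Each index in $U$ stores its number of blockers in $A$ and its number of blockers in $U$, so its two tests take constant time.

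After a round that decides $g\ge1$ proposals, we update all counters in $O(bg)$ work and $O(\log k)$ span. A batch therefore costs $O(b^2)$ work. The batch sizes sum to at most $5k$, so all resolutions together cost $O(k^2)$.

Apply Lemma 5.2 with $L=\Theta(\log n)$ and take a union bound over all segments. Each batch has $O(\log k)$ segments, and hence $O(\log n\log^2k)$ span whp. By Thm. 4.1, there are $O(\log(n\Delta))$ batches whp. ∎

### 5.4 Removing the Aspect Ratio

Let $D=d^p$ for a metric $d$. If the input consists of distant clusters with very different diameters, Alg. 1 works on them one after another. We now let such clusters proceed independently, by divide-and-conquer.

***The Race.*** To merge the results, we use the continuous-time view of [20]. In the *race*, each point $x$ joins $C$ at rate $w(x\mid C)$. The order in which points join is distributed as in $D$-sampling.

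By (1), we can generate the race from an infinite sequence of proposals from $C$. It suffices to separate consecutive proposals by independent exponential gaps of rate $W$, where $W=W(C)$ is the initial total weight.

***Splitting.*** Consider a point set $Y$ with centers $C\subseteq Y$, and let $r=\max_{y\in Y}d(y,C)$ be its *radius*. A center $c$ is *isolated* if every other center is at distance more than $3r$ from it. Its *cell* is $Y\cap B(c,r)$. The *parts* of $Y$ are the cells of the isolated centers, together with the *remainder* if it is nonempty.

Every point outside the cell of $c$ is within $r$ of another center. Points in different parts are therefore more than $r$ apart. Every point also has a center within distance $r$, which must lie in its own part. So a future center in one part cannot change a weight in another, and the race on $Y$ is a union of independent races on its parts.

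In Alg. 3, weights are summed over $Y$, and $t$ is the local clock. The counter $m$ is the number of centers selected by ancestor calls, including the initial center.

```
Algorithm 3: Seed(Y, C, t, b, m)
  if m ≥ k or W(C) = 0: return
  draw b proposals from C, with exponential gaps of rate W(C) after time t
  resolve them by Alg. 2; let a be the number accepted
  add the accepted points to C and record their times
  t ← time of proposal b;  W' ← W(C)
  if W' = 0: return
  in parallel for each part P of Y, with total weight W_P:
      Seed(P, C ∩ P, t, ⌈5a·W_P / W'⌉, m + a)
```

We record a uniformly random point $c_1$ at time zero and call Seed$(X,\{c_1\},0,5,1)$. The output is the $k$ earliest recorded centers, in order.

**Lemma 5.3.** *This procedure has the output distribution of $D$-sampling and takes $O(nk)$ work.*

*Proof.* First omit the test $m\ge k$. We show by induction on $|Y\setminus C|$ that a call generates the race on $Y$, started from $C$ at time $t$.

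Continuing the call's proposals forever would generate this race. The proposals and gaps after the $b$-th are independent of the earlier ones. By (1), they would generate the race from the updated $C$ and $t$. That race is a union of independent races on the parts, which the recursive calls generate by induction.

When $m\ge k$, at least $k$ recorded centers precede everything the call would generate. Restoring the test therefore does not change the output.

For the work, each point stores its weight, and each center stores its distance to the nearest other center in its part. Consider a call that creates $f$ parts. Its prefix sums, updates and filters take $O(|Y|(a+f))$ work.

The batch sizes of its children are each at most $5a$, and they sum to at most $5a+f$. Since $a,f\le|Y|$, drawing and resolving the children's proposals takes $O(|Y|a)$ further work, which we charge to the parent. The proposals of the initial call cost $O(n)$.

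Now fix a point $y$ and sum over the calls containing it. Every batch has size at most $5k$, so $\sum a\le6k$. There are at most $k$ such calls, and each part not containing $y$ takes away a center, so $\sum f=O(k)$. Summing over $y$ gives $O(nk)$.

Finally, split the at most $n$ recorded centers into blocks of size $k$. Merge the blocks along a balanced binary tree, keeping the earliest $k$ at each node by comparing all pairs. This takes $O(nk)$ work and $O(\log n\log k)$ span. ∎

**Lemma 5.4.** *The recursion depth of Alg. 3 is $O(p\Lambda\log n)$ whp.*

*Proof.* Fix $y$, and number the calls containing it $0,1,2,\dots$. Define $z_i$ as follows.

- If call $i$ does not exist or runs no batch, let $z_i=0$.
- Otherwise, if it is the initial call or a call on a cell, let $z_i$ be its own ratio $W/b$.
- Otherwise it is a call on a remainder. Let $z_i$ be the ratio $W'/(5a)$ of its parent.

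By the choice of the children's batch sizes, call $i$ has $W/b\le z_i$ whenever it runs a batch. Also, $z_{i+1}$ is at most the ratio $W'/(5a)$ of call $i$. Lemma 4.2 gives
$$\mathbb E[z_{i+1}\mid\text{the history before call }i]\le z_i/2.\tag{2}$$

We next show that every positive $z_i$ is close to the $p$-th power of some distance from $y$. Let $\kappa$ be a large constant. A proposal drawn at total weight $W$ has threshold below $W/n^\kappa$ with probability at most $n^{1-\kappa}$. There are at most $n$ batches in all, and hence at most $5n^2$ proposals. So whp no proposal has such a small threshold. Assume this, and let $z_i>0$.

*Case 1: call $i$ is the initial call or a call on a cell.* It has one center. Let $r$ be its radius. The farthest point from $y$ in this call is at a distance $\delta\in[r/2,2r]$.

*Case 2: call $i$ is on a remainder.* Let $r$ be the radius used in the parent's split. Then $y$ is within $r$ of a center $c$, and another center $c'$ is within $3r$ of $c$. The later of these two was accepted by an ancestor call while the earlier was already a center. That ancestor had total weight at least $r^p$, so $d(c,c')^p\ge r^p/n^\kappa$. Let $\delta=\max(d(y,c),d(y,c'))$, which lies in $[d(c,c')/2,\,4r]$.

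In both cases,
$$\frac{r^p}{5n}\le z_i\le nr^p\qquad\text{and}\qquad\frac{r^p}{2^pn^\kappa}\le\delta^p\le4^pr^p.$$
So $z_i$ is within a factor $n^{O(p)}$ of $\delta^p$. By the definition of $\Lambda$, the positive values $z_i$ lie in at most $\Lambda$ intervals of the form $[\alpha,Q\alpha]$, where $Q=n^{O(p)}$. These intervals do not depend on the random choices.

Fix one interval, and let $T$ be the first index with $z_T\le Q\alpha$. Inequality (2) holds without the assumption on thresholds. Together with Markov's inequality, it gives
$$\Pr[\,z_i\ge\alpha\text{ for some }i\ge T+h\,]\le\sum_{g\ge h}Q2^{-g}=2Q2^{-h}.$$
Thus the interval contains $O(p\log n)$ of the $z_i$ whp. A union bound over the intervals and over $y$ proves the lemma. ∎

*Proof of Thm. 1.2.* By Sec. 5.3, each call has $O(\log n\log^2k)$ span whp, excluding its recursive calls. Lemmas 5.3 and 5.4 then give the stated bounds.

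It remains to bound $\Lambda$ for expansion rate $\eta$. Choose $y$ attaining $\Lambda$. Taking every second scale gives points $x_1,\dots,x_\ell$ with $\ell\ge\Lambda/2$, whose distances $\delta_i=d(x_i,y)>0$ satisfy $\delta_i\ge8\delta_{i-1}$.

Let $N_i=|B(y,2\delta_i)|$. The ball $B(x_i,\delta_i/2)$ lies in $B(y,2\delta_i)$ and is disjoint from $B(y,2\delta_{i-1})$. Its size is at least $|B(x_i,2\delta_i)|/\eta^2\ge N_{i-1}/\eta^2$. Hence $N_i\ge(1+\eta^{-2})N_{i-1}$, and $\Lambda=O(\eta^2\log n)$. ∎

## 6 Applications

***Clustering.*** Our samplers are exact, so every guarantee on the output of k-means++ carries over. This includes the $5(\ln k+2)$ expected approximation ratio for Euclidean k-means [20] and its recent refinements [17, 21]. Taking $p=1$ gives the corresponding seeding for k-median.

***Randomly Pivoted Cholesky.*** Let $G$ be an $n\times n$ positive semidefinite matrix, viewed as the Gram matrix of vectors $v_x$. Randomly pivoted Cholesky [8, 11] is adaptive sampling with $C_0=\emptyset$ and
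$$w(x\mid C)=\operatorname{dist}(v_x,\operatorname{span}\{v_c:c\in C\})^2.$$
If $G$ has rank at least $k$ and eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, then $\Delta\le\operatorname{tr}G/\sum_{i\ge k}\lambda_i$.

**Theorem 6.1.** *The pivot sequence of randomly pivoted Cholesky can be sampled exactly from $O(nk)$ entries of $G$, in $O(nk^2+k^5\log n)$ work and $O(\log(n\Delta)\log n\log^3k)$ span whp.*

The work matches the sequential $O(nk^2)$ when $k^3\log n=O(n)$.

Here a proposal can be rejected through the joint effect of many pivots, so Lemma 5.2 does not apply. We show instead that, after a barrier, no single pivot has much influence.

Let $R_C$ be the Gram matrix of the vectors after projecting out $\operatorname{span}\{v_c:c\in C\}$. Its diagonal holds the weights. Adding a pivot $x$ with $R_{xx}>0$ replaces $R$ by
$$R'=R-Re_xe_x^{\mathsf T}R/R_{xx},\qquad 0\preceq R'\preceq R.$$
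The trace drops by $(R^2)_{xx}/R_{xx}$, which is at most the spectral norm $\|R\|$. If $R_{xx}=0$, then row $x$ of $R$ is zero and nothing changes.

**Lemma 6.2.** *Consider a batch that starts with total weight $W$, and let $L$ be an integer that is a sufficiently large multiple of $\log n$. Whp, $\|R_{C^s}\|\le LW/s$ at every barrier $s$.*

*Proof.* Let $q=\lceil\log_2n\rceil$. If $v$ is a unit eigenvector of $R'$ with eigenvalue $\sigma$, Jensen's inequality gives $v^{\mathsf T}R^{q-1}v\ge(v^{\mathsf T}Rv)^{q-1}\ge\sigma^{q-1}$. Multiplying by $\sigma$ and summing over an eigenbasis,
$$\operatorname{tr}(R'^q)\le\operatorname{tr}(R'R^{q-1})=\operatorname{tr}(R^q)-(R^{q+1})_{xx}/R_{xx}.$$
By (1), the next proposal adds $x$ with probability $R_{xx}/W$. It therefore reduces $\operatorname{tr}(R^q)$ by at least $\operatorname{tr}(R^{q+1})/W$ in expectation. By the power mean inequality and $n^{1/q}\le2$,
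$$\operatorname{tr}(R^{q+1})\ge\operatorname{tr}(R^q)\,\bigl(\operatorname{tr}(R^q)/n\bigr)^{1/q}\ge\operatorname{tr}(R^q)\,\|R\|/2.$$

The claim holds at $s=1$ because $\|R\|\le W$. Condition on a history in which it holds at $s$, and let $\lambda=LW/(2s)$. Define $F_j=\operatorname{tr}(R_{C^j}^q)$ if $\|R_{C^j}\|>\lambda$, and $F_j=0$ otherwise.

The norm never increases, so the bounds above give $\mathbb E[F_{j+1}]\le e^{-\lambda/(2W)}\mathbb E[F_j]$. Also $F_s\le n(2\lambda)^q$. If the claim fails at $2s$, then $F_{2s}>\lambda^q$. By Markov's inequality, this has probability at most $n2^qe^{-L/4}\le2n^2e^{-L/4}$. A union bound over the barriers completes the proof. ∎

*Proof of Thm. 6.1.* We run Algs. 1 and 2. Thm. 4.1 and Lemma 5.1 apply unchanged.

*Rounds.* Condition on the proposals up to barrier $s$, and suppose $\|R_K\|\le\gamma W$, where $K=C^s$ and $\gamma=L/s$. Adding one item to any superset of $K$ then lowers the total weight by at most $\gamma W$.

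Let $A^h$ and $U^h$ be the sets after $h$ rounds. Their restrictions to indices below $j$ depend only on the proposals before $j$. For $j$ to lie in $U^{h+1}$, we need
$$w(x_j\mid K\cup A^h_{<j}\cup U^h_{<j})\le u_j<w(x_j\mid K\cup A^h_{<j}).$$
By (1), given the earlier proposals, the probability of this event is the difference of the two total weights, divided by $W$. This is at most $\gamma|U^h_{<j}|$. Hence
$$\Pr[j\in U^{h+1}]\le\gamma\sum_{s<i<j}\Pr[i\in U^h].$$
Induction on $h$ gives $\Pr[j\in U^h]\le\gamma^h\binom{j-s-1}{h}\le L^h/h!$. Taking $h=8L$, every segment finishes in $O(\log n)$ rounds whp.

*Maintaining the residual.* Let $F$ hold the residual columns of the pivots accepted in a batch, and let $J$ be their residual Gram matrix. The matrix $J$ is invertible, since each pivot had positive weight when accepted. The batch subtracts $FJ^{-1}F^{\mathsf T}$ from the residual.

We store $F$ and $FJ^{-1}$ for every batch. A residual entry then costs one entry of $G$, $O(k)$ work and $O(\log k)$ span. Csanky's algorithm [10] computes the inverse and the characteristic polynomial of a $b\times b$ matrix in $O(b^4)$ work and $O(\log^2b)$ span. All updates thus use $O(nk)$ entries and $O(nk^2+k^4)$ work.

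*The tests.* At the start of a batch, compute the $b\times b$ residual Gram matrix $H$ of its proposals. Let $E_i$ denote the sum of the principal minors of order $i$, with $E_0=1$. Up to sign, these are the coefficients of the characteristic polynomial.

For a set $S$ of indices, the rank $\rho$ of $H[S]$ is the largest $i$ with $E_i(H[S])\ne0$. For $j\notin S$,
$$w(x_j\mid C\cup\{x_i:i\in S\})=E_{\rho+1}(H[S\cup\{j\}])\,/\,E_\rho(H[S]).$$
Indeed, the minors of order $\rho+1$ within $S$ vanish. For every $T\subseteq S$ of size $\rho$, $\det H[T\cup\{j\}]$ equals $\det H[T]$ times the desired weight.

A round after barrier $s$ therefore takes $O(s^5)$ work and $O(\log^2k)$ span. Summing over rounds, segments and batches gives the stated bounds. ∎

## 7 Related Work

***Parallel Seeding.*** The closest prior result is the exponential race of Makarychev, Reddy and Shan [20]. It already gives the exact distribution in a logarithmic number of passes, and Sec. 5.4 uses its continuous-time view. Our improvement is in the span. Rozhoň [22] gave a sharp bound on the number of passes of k-means∥. Parallel approximation algorithms such as that of Blelloch, Gupta and Tangwongsan for k-median [7] have polylogarithmic span, but they do not produce the distribution of $D$-sampling.

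***Rejection Sampling.*** Markov chains [3] and rejection sampling [9, 23] have been used to reduce the sequential running time of seeding. Epperly, Tropp and Webber [13] accelerate randomly pivoted Cholesky by drawing batches as in Sec. 3.2, and they resolve each batch sequentially. The identity for the expected residual in [8] is the starting point of Lemma 6.2.

***Parallelizing Random Processes.*** Our use of barriers and a control forest resembles that of Ding et al. [12]. They bound the height through the random position of a nearest neighbor. Our Lemma 5.2 instead adapts the analysis of random-order greedy maximal independent set [6], which Fischer and Noever [15] later sharpened for undirected graphs. Deciding an update early from upper and lower bounds appears in the distributed Metropolis sampler of Feng, Hayes and Yin [14]. The factorial decay in the proof of Thm. 6.1 is the usual one for Picard iteration, and related iterations are used for parallel sampling in [1, 19].

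## 8 Conclusion

We have shown that k-means++ can be sampled exactly in $O(nk)$ work and polylogarithmic span, given either a polynomial aspect ratio or a constant expansion rate. A simple rule for batch sizes limits the work and the number of passes, and barriers within each batch keep the dependences shallow. The same algorithm parallelizes randomly pivoted Cholesky.

Two questions remain. One is whether polylogarithmic span is possible for $p=2$ with no assumption on the distances. The other is whether the $k^5\log n$ term in Thm. 6.1 can be reduced to $O(k^3)$.

## A Hardness for Unrestricted Metrics

**Theorem A.1.** *Let $p=\lceil\kappa\log n\rceil$ for a sufficiently large constant $\kappa$. Suppose that $d^p$-sampling can be performed within total variation distance $1/10$, in polynomial work and polylogarithmic span, on every metric given by a rational distance matrix. Then every problem in P has a bounded-error algorithm with polynomial work and polylogarithmic span.*

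*Proof.* Evaluating a monotone circuit whose wires join consecutive layers is P-complete [16]. Replacing each layer by two, we may assume that all gates are NOR gates. We allow a gate with no inputs, which has value 1, and use such gates to generate the constant inputs.

*The metric.* Let $\rho_i=(9/10)^i$. Create a point for each gate, and one further point $o$. Join each gate in layer $i$ to $o$ by an edge of length $\rho_i$. Give each wire between layers $i$ and $i+1$ length $3\rho_i/5$, and take the shortest-path metric.

Add coincident copies of $o$ until they make up $9/10$ of the points. Let $k$ be the number of gates plus one. This instance can be built in NC.

Consider a gate $g$ in layer $i$. Each wire at $g$ has length at most $2\rho_i/3$. Any path that starts from $g$ with two wires has length at least $0.6\rho_i+0.54\rho_i>\rho_i$. A wire followed by an edge to $o$ is also longer than $\rho_i$. So once $o$ is a center, an unselected $g$ has $d(g,C)=\rho_i$ if none of its wire neighbors is a center, and $d(g,C)\le2\rho_i/3$ otherwise.

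*A typical run.* Let $r$ be the current radius, which never increases. With probability at least $9/10-n^2(0.95)^p\ge0.89$, the first center is a copy of $o$ and every later center is selected at distance at least $0.95r$. Assume this holds. A gate in layer $i$ can then be selected only when $r\le\rho_i/0.95<\rho_{i-1}$.

We show by induction on $i$ that a gate $g$ in layer $i$ has value 1 if and only if it is selected at distance exactly $\rho_i$.

- Suppose an input of $g$ has value 1. That input is selected while $r\ge\rho_{i-1}$, and hence before $g$. So $g$ is selected at distance at most $2\rho_i/3$.
- Suppose all inputs of $g$ have value 0. Each is selected at distance at most $2\rho_{i-1}/3$, and hence when $r\le(2/3)\rho_{i-1}/0.95<\rho_i$. The successors of $g$ are also selected only when $r<\rho_i$. But $r\ge\rho_i$ until $g$ or one of its wire neighbors is selected. So $g$ precedes all of them and is selected at distance $\rho_i$.

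The value of the circuit can therefore be read from the sampled sequence in logarithmic span. Allowing for the sampler's error, the answer is correct with probability at least $0.79$. ∎
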